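\documentclass{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\fL}{\mathfrak L}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert_2}

\title{Meromorphic order from Hankel matrices:\\ a short proof by the choice of one circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Beauduin recently expressed the generalized order of a meromorphic function through the determinants, and through the least singular values, of Hankel matrices of its Taylor coefficients. We give a short, self-contained proof of these formulas for the same class of growth scales. For the difficult inequality, we choose one circle that stays away from the poles of a whole row of Prokhorov's rational approximants, and bound the approximants there by the triangle inequality. This replaces the integral estimates and the convergence theorem of the original proof. No smoothing of the growth scale is needed.
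\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $f$ is meromorphic on the complex plane and holomorphic at the origin, where
\[
f(z)=\sum_{n=0}^\infty c_nz^n .
\]
We set $c_n:=0$ for $n<0$. If $f$ is entire, the Poincar\'e--Hadamard formula gives its order as
\[
\rho=\limsup_{n\to\infty}\frac{n\log n}{\log(1/\abs{c_n})}.
\]
In the presence of poles, single coefficients give way to the \emph{Hankel matrices} and \emph{Hankel determinants}
\[
A_{n,m}:=(c_{n+i-j})_{0\le i,j<m},\qquad H_{n,m}:=\det A_{n,m}\qquad(n,m\ge1).
\]
The following formula is \cite[Thm.~1.2]{beauduin}.

\begin{theorem}[Beauduin, 2026]\label{t:classical}
The order of $f$ is
\[
\rho=\limsup_{n,m\to\infty}\frac{nm\log\min(n,m)}{\log(1/\abs{H_{n,m}})}.
\]
\end{theorem}

It is a special case of a stronger result of \cite{beauduin}, which allows general growth scales and also expresses the order through the least singular value $s_{n,m}$ of $A_{n,m}$. We prove that stronger result in full as Theorem~\ref{t:main}. One half of it follows from an inequality of Pommerenke. The difficulty lies in the other half, which poses the following problem.

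\begin{problem}\label{pb}
Bound the growth of $f$, uniformly in $m$ and $n$, knowing only that the matrices $A_{k,m}$ are nearly singular for $k\ge n$.
\end{problem}

Theorem~\ref{t:bound} gives an elementary answer that is precise enough for every scale considered in \cite{beauduin}.

\section{Preliminary remarks}

\subsection{Order of meromorphic functions}

The \emph{Nevanlinna characteristic} of $f$ is
\[
T(r,f):=\frac1{2\pi}\int_0^{2\pi}\log^+\abs{f(re^{i\theta})}\,d\theta+\sum_{\abs{w}\le r}\log\frac r{\abs w},
\]
where $w$ runs over the poles of $f$ with multiplicity. It is a continuous nondecreasing function of $r>0$ \cite[Ch.~1]{hayman}. The \emph{order} of $f$ is $\rho:=\limsup_{r\to\infty}\log^+T(r,f)/\log r$.

\subsection{Survey of earlier results}

For fixed $m$, Kronecker showed that the eventual vanishing of $H_{n,m}$ forces $f$ to be rational, and Hadamard recovered the moduli of the poles from the rates of decay of these determinants. In 2015, Prokhorov obtained a counterpart of Hadamard's theorem for singular values and introduced the approximants used below; we follow the account of his work in \cite[\S\S3.1--3.2]{beauduin}. Concerning the order, Wilson found a lower bound, Edrei settled the case of entire functions, and Reczek treated functions with finitely many poles. References are collected in \cite[\S2]{beauduin}.

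The only proof of the general formulas that we know is the one in \cite{beauduin}. (That paper mentions a shorter preliminary argument, but does not give it.) It solves Problem~\ref{pb} by integrating over a prescribed circle, which may pass through poles of the approximants. This calls for an inequality for logarithmic means of sums of rational functions, proved by subharmonicity in the poles and a boundary computation with the Poisson kernel. It is combined with estimates of Mahler measures, a convergence theorem and a rescaling. General scales are then handled by constructing a smooth equivalent scale.

\subsection{Pommerenke's inequality}

The next result, and its proof by the Parseval identity and Hadamard's determinant inequality, are due to Pommerenke \cite{pommerenke}. We include the proof for completeness.

\begin{theorem}[Pommerenke, 1969]\label{t:pommerenke}
For all $r>0$ and $n,m\ge1$,
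\[
r^{nm}\abs{H_{n,m}}\le e^{(n+m)T(r,f)}.
\]
\end{theorem}

\begin{proof}
By continuity, we may assume that no pole has modulus $r$. Passing to $f(rz)$ multiplies $H_{n,m}$ by $r^{nm}$, so we may also take $r=1$. Let $b$ be the finite Blaschke product whose zeros are the poles of $f$ in the unit disk. Let $\phi$ be holomorphic in the disk, with real part the Poisson integral of $\log^+\abs f$, and put $h:=be^{-\phi}$. Then $\abs{h(0)}=e^{-T(1,f)}$, and the maximum principle gives $\abs h\le1$ and $\abs{hf}\le1$.

Form the square matrix whose columns list the first $n+m$ Taylor coefficients of
\[
1,\ z,\ \dots,\ z^{n-1},\ f,\ zf,\ \dots,\ z^{m-1}f.
\]
It is block triangular with diagonal blocks $I_n$ and $A_{n,m}$, so its determinant is $H_{n,m}$. Multiplying all these functions by $h$ multiplies the matrix on the left by a triangular matrix with constant diagonal $h(0)$. The new columns have Euclidean norm at most $1$ by Parseval's identity. Hadamard's inequality now gives $\abs{h(0)}^{n+m}\abs{H_{n,m}}\le1$.
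\end{proof}

\subsection{Overview and methodology}

The order depends only on the logarithm of $T(r,f)$, so we can afford to lose a factor $(nr)^{O(n)}$ in a bound for $\abs f$. This leaves room to move the circle. We keep it at distance $k^{-4}$ from the zeros of the $k$th denominator, for all $k\ge n$ at once. Dividing by that denominator then costs a power of $k$, which the exponential decay of $s_{k,m}$ absorbs. Section~\ref{s:singular} carries this out, and Section~\ref{s:order} deduces the order formulas directly from the definition of the scales.

Several ingredients are borrowed. The identity for consecutive approximants, its summation and the use of Montel's theorem all appear in \cite[\S3.2]{beauduin}. Removing neighborhoods of summable size around the poles of approximants is a standard device in Pad\'e theory, which we owe to Gonchar \cite{gonchar75,gonchar82}. It also underlies the almost uniform convergence that Prokhorov established for fixed $m$. Our contribution is to show that this device, applied with explicit dependence on $m$, replaces all the tools listed at the end of the survey above. We do not recover the convergence theorem of \cite{beauduin} or its finer bound for $T(r,f)$, since the order formulas need neither.

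\section{Least singular value of the Hankel matrix}\label{s:singular}

\subsection{Prokhorov's rational approximants}

Fix $m\ge1$. We identify a polynomial $V$ with its vector of coefficients and write $\norm V$ for the Euclidean norm. For each $k\ge1$, choose a polynomial $Q_k$ of degree less than $m$ with
\[
\norm{Q_k}=1,\qquad \norm{A_{k,m}Q_k}=s_{k,m}.
\]
The entries of $A_{k,m}Q_k$ are the Taylor coefficients of $Q_kf$ of degrees $k,\dots,k+m-1$. Hence
\begin{equation}\label{e:PQ}
Q_kf=P_k+z^kE_k+O(z^{k+m}),\qquad \deg P_k<k,\quad \deg E_k<m,\quad \norm{E_k}=s_{k,m},
\end{equation}
for certain polynomials $P_k$ and $E_k$. The quotients $P_k/Q_k$ are \emph{Prokhorov's approximants}.

\begin{lemma}\label{l:consecutive}
For $\abs z=R\ge1$,
\[
\abs{P_{k+1}Q_k-P_kQ_{k+1}}\le mR^{k+m}(s_{k,m}+s_{k+1,m}).
\]
\end{lemma}

\begin{proof}
The polynomial on the left has degree less than $k+m$. By \eqref{e:PQ}, it equals
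\[
Q_{k+1}(Q_kf-P_k)-Q_k(Q_{k+1}f-P_{k+1})=z^k(Q_{k+1}E_k-zQ_kE_{k+1})+O(z^{k+m}).
\]
It therefore has at most $m$ nonzero coefficients. By the Cauchy--Schwarz inequality, each has modulus at most $\norm{E_k}+\norm{E_{k+1}}$.
\end{proof}

The denominators will be bounded from below one linear factor at a time.

\begin{lemma}\label{l:minimum}
Let $V$ be a polynomial of degree at most $n$ with $\norm V=1$, and let $0<\delta\le1\le R$. If $\abs z=R$ and $\abs{z-\zeta}\ge\delta$ for every zero $\zeta$ of $V$, then $\abs{V(z)}\ge(\delta/(3R))^n$.
\end{lemma}

\begin{proof}
Each zero satisfies $1+\abs\zeta\le2R+\abs{z-\zeta}\le(3R/\delta)\abs{z-\zeta}$. If $v$ is the leading coefficient of $V$, Parseval's identity gives
\[
1\le\max_{\abs w=1}\abs{V(w)}\le\abs v\prod_\zeta(1+\abs\zeta)\le(3R/\delta)^n\abs{V(z)}.\qedhere
\]
\end{proof}

\subsection{A bound for the Nevanlinna characteristic}

\begin{theorem}\label{t:bound}
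There is a constant $C$, depending only on $f$, with the following property. If $n\ge\max(m,3)$, $r\ge1$ and
\begin{equation}\label{e:hyp}
s_{k,m}\le r^{-k}e^{-2k/n}\qquad\text{for all }k\ge n,
\end{equation}
then $T(r,f)\le Cn\log(nr)$.
\end{theorem}

\begin{proof}
Fix $a\ge1$ with $\abs{c_j}\le a^{j+1}$ for all $j\ge0$. Implied constants below depend only on $a$. Let $Q$ be a limit point of the unit vectors $Q_k$, so that $\deg Q<m$ and $\norm Q=1$.

\smallskip
\emph{Choice of the circle.} From $[r,r+1/n]$, remove the numbers within $k^{-4}$ of the modulus of a zero of $Q_k$, for every $k\ge n$, and those within $n^{-4}$ of the modulus of a zero of $Q$. The removed set has measure at most
\[
2n\Bigl(n^{-4}+\sum_{k\ge n}k^{-4}\Bigr)\le\frac4{n^3}+\frac2{3n^2}<\frac1n,
\]
so some radius $R$ remains. It satisfies $r\le R\le re^{1/n}\le2r$. Since $n\ge3$, Lemma~\ref{l:minimum} gives
\begin{equation}\label{e:lower}
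\abs{Q}\ge(Rn^5)^{-n},\qquad\abs{Q_k}\ge(Rk^5)^{-n}\quad(k\ge n)\qquad\text{on }\abs z=R.
\end{equation}

\emph{Summation on the circle.} Let $\abs z=R$ and $k\ge n$. By \eqref{e:hyp}, $R^k(s_{k,m}+s_{k+1,m})\le2e^{-k/n}$. Lemma~\ref{l:consecutive} and \eqref{e:lower} then give
\[
\Bigl|\frac{P_{k+1}}{Q_{k+1}}-\frac{P_k}{Q_k}\Bigr|\le2nR^{3n}(2k)^{10n}e^{-k/n}\le(nr)^{O(n)}k^{-n}.
\]
The last step uses $e^{-k/n}\le(11n^2/k)^{11n}$, which is the $(11n)$th power of $e^{-x}\le1/x$ at $x=k/(11n^2)$. The coefficients of $P_n$ have modulus at most $na^n$, so also
\[
\abs{P_n/Q_n}\le n^2a^nR^n(Rn^5)^n\le(nr)^{O(n)}.
\]
Since $\sum_{k\ge n}k^{-n}\le1$, adding these bounds shows that $\abs{P_k/Q_k}\le(nr)^{O(n)}$, uniformly in $k\ge n$. Moreover $\abs{Q_k}\le nR^n$. Thus there is a number $W$, independent of $k$, with $1\le W\le(nr)^{O(n)}$ and $\abs{P_k}\le W$ on the circle. By the maximum principle, $\abs{P_k}\le W$ for $\abs z\le R$.

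\smallskip
\emph{Passage to the limit.} By Montel's theorem, there is a subsequence along which $Q_k\to Q$ and $P_k$ converges locally uniformly in $\abs z<R$. Since $P_k=Q_kf+O(z^k)$, the limit has the same Taylor series as $Qf$. Hence $\abs{Qf}\le W$ in the open disk and, as $Qf$ is meromorphic on the plane, in the closed disk too.

It follows that $f$ has fewer than $n$ poles in $\abs z\le R$, counted with multiplicity. They have modulus at least $1/a$. By \eqref{e:lower}, $\abs f\le W(Rn^5)^n$ on $\abs z=R$. Therefore
\[
T(r,f)\le T(R,f)\le\log W+n\log(Rn^5)+n\log(aR)=O(n\log(nr)).\qedhere
\]
\end{proof}

\section{Order from the coefficients}\label{s:order}

\subsection{Generalized order}

As in \cite[\S4.1]{beauduin}, let $\fL$ be the class of unbounded nondecreasing functions $L:[t_0,\infty)\to(0,\infty)$ such that
\begin{equation}\label{e:class}
L\bigl(t+te^{-cL(t)}\bigr)\sim L(t)\quad(t\to\infty)\qquad\text{for every }c>0.
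\end{equation}
The \emph{generalized order} of $f$ with respect to $L\in\fL$ is
\[
\rho_L(f):=\limsup_{r\to\infty}\frac{\log^+\bigl(T(r,f)/\log r\bigr)}{L(\log r)}.
\]
In particular, if $q>\rho_L(f)$, then
\begin{equation}\label{e:growth}
T(e^u,f)\le ue^{qL(u)}\qquad\text{for all large }u.
\end{equation}
With the conventions $\log(1/0)=\infty$ and $L(\infty)=\infty$, put
\[
x_{n,m}:=\frac1{nm}\log\frac1{\abs{H_{n,m}}},\qquad y_{n,m}:=\frac1n\log\frac1{s_{n,m}}.
\]
The $m$ singular values of $A_{n,m}$ have product $\abs{H_{n,m}}$, so
\begin{equation}\label{e:xy}
x_{n,m}\le y_{n,m}.
\end{equation}
In this notation, Theorem~\ref{t:bound} yields the following criterion.

\begin{corollary}\label{c:criterion}
Let $L\in\fL$, let $p>0$ and let $K\ge1$ be an integer. Suppose that for every large integer $N$ there is $m\le KN$ such that $\log N\le pL(y_{k,m})$ for all $k\ge KN$. Then $\rho_L(f)\le p$.
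\end{corollary}

\begin{proof}
Fix $q>p$. For large $t=\log r$, put
\[
N:=\lceil e^{qL(t)}\rceil,\qquad n:=KN,\qquad u:=t+te^{-qL(t)}\ge t+2/n,
\]
and take $m$ from the hypothesis. By \eqref{e:class}, for all $k\ge n$,
\[
pL(u)<qL(t)\le\log N\le pL(y_{k,m}).
\]
As $L$ is nondecreasing, $y_{k,m}>u\ge t+2/n$, which gives \eqref{e:hyp}. So $T(r,f)/\log r\le Cn(1+\log n)$ by Theorem~\ref{t:bound}. Since $\log n\sim qL(t)$, we obtain $\rho_L(f)\le q$. Let $q$ decrease to $p$.
\end{proof}

\subsection{Entire functions}

The criterion also gives the formulas of \cite[\S4.2]{beauduin} for matrices of fixed size. They are not used in the proof of Theorem~\ref{t:main}.

\begin{theorem}[Beauduin, 2026]\label{t:entire}
If $f$ is entire, $L\in\fL$ and $m\ge1$, then
\[
\rho_L(f)=\limsup_{n\to\infty}\frac{\log n}{L(y_{n,m})}=\limsup_{n\to\infty}\frac{\log n}{L(x_{n,m})}.
\]
\end{theorem}

\begin{proof}
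Let $M(r):=\max_{\abs z=r}\abs{f(z)}$. The Parseval identity and Hadamard's inequality, applied to the Hankel matrix of $f(rz)$, give $r^{nm}\abs{H_{n,m}}\le M(r)^m$. Poisson's formula gives $\log^+M(r)\le\frac{R+r}{R-r}T(R,f)$ for $r<R$. Hence, for real $v$ and $d>0$,
\begin{equation}\label{e:entire}
n(v-x_{n,m})\le(1+2/d)\,T(e^{v+d},f).
\end{equation}
Fixing $v$ and $d$ shows that $x_{n,m}\to\infty$, so the quotients are defined for large $n$. Call the two upper limits $\varrho_s$ and $\varrho_H$. By \eqref{e:xy}, $\varrho_s\le\varrho_H$. Corollary~\ref{c:criterion}, with $K=1$ and any $p>\varrho_s$, shows that $\rho_L(f)\le\varrho_s$.

Let $q>\rho_L(f)$ and $c>0$. If $t:=x_{n,m}$ is finite and large, take $d:=\frac12te^{-cL(t)}$ and $v:=t+d$. Then \eqref{e:growth} and \eqref{e:entire} give $n\le8e^{2cL(t)+qL(t+2d)}$. By \eqref{e:class}, $\varrho_H\le q+2c$, and so $\varrho_H\le\rho_L(f)$.
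\end{proof}

\subsection{Meromorphic functions}

We now prove the main result of \cite[\S4.5]{beauduin}. An upper limit as $m\to\infty$ and $n/m\to\infty$ means the limit, as $M,K\to\infty$, of the supremum over $m\ge M$ and $n\ge Km$.

\begin{theorem}[Beauduin, 2026]\label{t:main}
Let $L\in\fL$, and let $f$ be meromorphic on the plane and holomorphic at $0$. Then
\begin{align*}
\rho_L(f)&=\limsup_{\substack{m\to\infty\\ n/m\to\infty}}\frac{\log m}{L\bigl(\frac1n\log\frac1{s_{n,m}}\bigr)}
=\limsup_{\substack{m\to\infty\\ n/m\to\infty}}\frac{\log m}{L\bigl(\frac1{nm}\log\frac1{\abs{H_{n,m}}}\bigr)}\\
&=\limsup_{n,m\to\infty}\frac{\log\min(n,m)}{L\bigl(\frac1{nm}\log\frac1{\abs{H_{n,m}}}\bigr)}.
\end{align*}
\end{theorem}

\begin{proof}
Write $\mu:=\min(n,m)$. Taking logarithms in Theorem~\ref{t:pommerenke} gives, for every real $u$,
\begin{equation}\label{e:logpomme}
\mu(u-x_{n,m})\le2T(e^u,f).
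\end{equation}
Fixing $u$ shows that $x_{n,m}\to\infty$ as $\mu\to\infty$, so all the quotients are defined for large $\mu$. Call the three upper limits $\varrho_1,\varrho_2,\varrho_3$. By \eqref{e:xy}, and because $\mu=m$ when $n\ge m$, we have $\varrho_1\le\varrho_2\le\varrho_3$. It remains to show that $\rho_L(f)\le\varrho_1$ and $\varrho_3\le\rho_L(f)$. In each case we may assume that the right-hand side is finite.

Let $p>\varrho_1$. There is an integer $K\ge1$ such that $\log m\le pL(y_{k,m})$ for all large $m$ and all $k\ge Km$. Corollary~\ref{c:criterion}, with $m=N$, gives $\rho_L(f)\le p$. Hence $\rho_L(f)\le\varrho_1$.

Let $q>\rho_L(f)$ and $c>0$, and put $t:=x_{n,m}$ with $\mu$ large. If $t=\infty$, the third quotient is zero. Otherwise, take $u:=t+te^{-cL(t)}\le2t$ in \eqref{e:logpomme}. By \eqref{e:growth},
\[
\mu\,te^{-cL(t)}\le4te^{qL(u)}.
\]
Thus $\log\mu\le(q+c+o(1))L(t)$ by \eqref{e:class}, so $\varrho_3\le q+c$. Letting $c\to0$ and $q\to\rho_L(f)$ completes the proof.
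\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:classical}]
The scale $L(t)=t$ belongs to $\fL$, and $\rho_L(f)=\rho$ for this scale because $\log\log r=o(\log r)$. The last formula of Theorem~\ref{t:main} is then the required one.
\end{proof}

As noted in \cite{beauduin}, Theorem~\ref{t:classical} persists when $f$ has a pole of order $\nu$ at the origin and the $c_n$ are its Laurent coefficients. Indeed, $z^\nu f$ has the same order as $f$, we have $H_{n,m}(f)=H_{n+\nu,m}(z^\nu f)$, and the upper limit is insensitive to this shift.

\end{document}
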